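\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\e}{\epsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\T}[1]{\mathcal{T}(#1)}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{The Length of a Full Element of a Nest Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the operators $X$ which belong to no proper two-sided ideal of a
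nest algebra, on a Hilbert space of any dimension, and determine to within one the
least number of terms in an equation $\sum A_iXB_i=I$. Both bounds are attained.
In particular, two terms suffice for every upper triangular operator whose
diagonal is bounded below.
\end{abstract}

\maketitle

\section{Introduction}

A matrix in the algebra $T_n$ of $n\times n$ upper triangular matrices lies in no
proper ideal (ideals are always two-sided) exactly when its diagonal entries are
non-zero, and it is then invertible. An upper triangular operator $X$ on
$\ell^2(\NN)$ whose diagonal is bounded below need not be invertible.
Nevertheless Orr \cite{Orr15} proved, using the solution of the Kadison--Singer
Problem by Marcus, Spielman, and Srivastava \cite{MSS}, that there are upper
triangular $A_i,B_i$ with
\begin{equation}\label{sum}
  A_1XB_1+\dots+A_rXB_r=I.
\end{equation}
His proof takes one term for each block of a paving, and its bound on $r$ tends
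to infinity with $\|X\|/\inf|x_{kk}|$. It is natural to ask how many terms are
really needed.

We shall show that two are always enough, and we shall answer the question for
all nest algebras. Call $X$ \textit{full} if it lies in no proper ideal, and let
its \textit{length} $\ell(X)$ be the least $r$ for which \eqref{sum} can be solved
in the algebra. We attach to $X$ a number $\rho(X)$, which measures the
proportion of large singular values in its diagonal blocks
(Definition~\ref{def-rho}). Theorem~\ref{main} says that $X$ is full if and only
if $\rho(X)>0$, and that then
\[
  \frac1{\rho(X)}\le\ell(X)\le\frac1{\rho(X)}+1.
\]
This gives $\ell(X)$ exactly unless $1/\rho(X)$ is a positive integer, and in
that case both values occur (Example~\ref{sharp}). On separable spaces the
criterion $\rho(X)>0$ is equivalent to that of \cite[Theorem 3.4]{Orr15}, but we
do not assume separability.

The study of ideals in nest algebras began with Ringrose \cite{Ringrose}. For
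continuous nests on separable spaces, Orr's Interpolation Theorem \cite{Orr95}
shows that every full element has length one, and the maximal ideals were found
in \cite{Orr94}. Atoms of finite rank were treated in \cite{Orr15}, and primitive
ideals in \cite{Orr20}. We know of no earlier bound on the length, in the
presence of such atoms, which is independent of the size of the off-diagonal
part. There is an algebraic precedent in Stafford's two-term theorem for the
Weyl algebras \cite{Stafford}.

The main new tool is Theorem~\ref{matrix}: a triangular contraction with diagonal
bounded below has a right inverse, of norm bounded independently of the dimension,
modulo a matrix which has small relative rank on every interval. It leads to an
interpolation theorem for atomic nests (Theorem~\ref{interpolation}). Our
reduction from separable nests to atomic ones follows the plan of \cite{Orr15}.

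We fix some terminology; see \cite{Davidson88} for background. A \textit{nest}
$\N$ on a non-zero Hilbert space $\H$ is a complete chain of projections
containing $0$ and $I$, and $\T{\N}$ is the algebra of operators which leave
their ranges invariant. The non-zero differences $N-M$ with $M<N$ in $\N$ are the
\textit{intervals}, and the minimal ones are the \textit{atoms}. Compression to
an interval is multiplicative on $\T{\N}$. We write $Y\precsim X$ if $Y=AXB$ with
$A,B\in\T{\N}$. For a totally ordered set $\Lambda$, $\T{\Lambda}$ is the nest
algebra of upper triangular operators on $\ell^2(\Lambda)$. If
$\sigma\subseteq\Lambda$ then $P_\sigma$ is the coordinate projection and
$X_\sigma:=P_\sigma XP_\sigma$.

Ranks are cardinal numbers. For $a>0$ let $\rank_aY$ be the rank of the spectral
projection of $|Y|$ for $(a,\infty)$. If $\|Y-Z\|\le a$ then $Z$ is injective on
the range of this projection, and it follows that
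\begin{equation}\label{approx-rank}
  \rank_aY=\min\{\rank Z:\|Y-Z\|\le a\}.
\end{equation}
In particular $\rank_{a\|A\|\|B\|}(AYB)\le\rank_aY$ for non-zero $A,B$.

\begin{definition}\label{def-rho}
Let $a,t>0$. An operator $X\in\T{\N}$ is \textit{$(a,t)$-large} if
\begin{enumerate}
  \item $\rank_a(EXE)\ge t\rank E$ for every atom $E$ of finite rank, and
  \item $\rank_a(EXE)=\rank E$ for every interval $E$ of infinite rank.
\end{enumerate}
Let $\rho(X)$ be the supremum of the $t$ for which $X$ is $(a,t)$-large for some
$a$, and put $\rho(X)=0$ if there are none.
\end{definition}

Thus $\rho(X)\le1$ if $\N$ has a finite rank atom, and otherwise $\rho(X)$ is $0$
or $\infty$.

\section{Examples}

The first example compares Definition~\ref{def-rho} with the criterion of
\cite{Orr15}. The others show what Theorem~\ref{main} says in concrete cases, and
that its bounds cannot be improved.

\begin{example}
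Let $\H$ be separable. According to \cite[Theorem 3.4]{Orr15}, $X$ is full if and
only if there is an $a>0$ such that $EXE$ has norm at least $a$ on each interval
$E$ without atoms, essential norm at least $a$ on each infinite rank atom, and
trace norm at least $a\rank E$ on each finite rank atom. This clearly holds if
$\rho(X)>0$. Conversely, suppose it holds. An interval $E$ of infinite rank
contains an infinite rank atom, or else infinitely many orthogonal intervals
which are atoms or have no atoms. Either way $EXE$ has essential norm at least
$a$. Hence $X$ is $(a/2,\,a/(2\|X\|))$-large, and
\[
  \rho(X)=\lim_{b\downarrow0}\,\inf_E\frac{\rank_b(EXE)}{\rank E},
\]
where $E$ runs over the finite rank atoms.

On a non-separable space that criterion is no longer sufficient. For
$\N=\{0,I\}$, a projection of rank $\aleph_0$ satisfies it and is not full.
\end{example}

\begin{example}\label{upper}
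Suppose $\N$ is well ordered and its atoms have finite rank. Then $AB=I$ implies
$BA=I$ in $\T{\N}$. Indeed, $F:=I-BA$ is an idempotent whose compression to each
atom is zero. If $E$ were the first atom with $FE\ne0$, then the range of $FE$
would lie in the span of the earlier atoms, giving $FE=F^2E=0$. So in such an
algebra only the invertible elements have length one.

In $\T{\NN}$ we have $\rho(X)=1$ if $\inf|x_{kk}|>0$, and $\rho(X)=0$ otherwise.
Theorem~\ref{main} therefore shows that every full element of $\T{\NN}$ which is
not invertible has length exactly two.
\end{example}

\begin{example}\label{sharp}
Order $\Lambda=\NN\times\NN$ lexicographically, and let $\N$ be the corresponding
nest on $\ell^2(\Lambda)\otimes\C^m$, with atoms of rank $m$. Let $S$ be the
backward shift in the first coordinate of $\Lambda$, and put
\[
  X_1:=I\otimes e_{11},\qquad X_2:=(I+S)\otimes e_{11}.
\]
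Both have $\rho=1/m$, and clearly $\ell(X_1)=m$. Suppose
$\sum_{i=1}^mA_iX_2B_i=I$. With $A:=\sum A_i(I\otimes e_{1i})$ and
$B:=\sum(I\otimes e_{i1})B_i$ this reads $A((I+S)\otimes I_m)B=I$. By
Example~\ref{upper}, $A$ and $B$ are invertible, and so $I+S$ is invertible, which
is false. Hence, by Theorem~\ref{main}, $\ell(X_2)=m+1$.
\end{example}

\section{Triangular Matrices}

We use \cite[Theorem 1.4]{MSS} in the following form. If $v_1,\dots,v_k$ are
independent, finitely supported random vectors in $\C^d$ with
$\sum\mathbb{E}v_iv_i^*\le I$ and $\mathbb{E}\|v_i\|^2\le\e$, then
$\|\sum v_iv_i^*\|\le(1+\sqrt\e)^2$ with positive probability. (The original
assumes that the sum is $I$, which we can arrange by adding short constant
vectors.)

A \textit{selector} for a family of disjoint sets consists of one point from each
set. Consequences of \cite{MSS} like the next lemma are due to Bownik and Londner
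\cite{BownikLondner}; see also \cite{Bownik}.

\begin{lemma}\label{selector}
Let $0\le D\le I$ on $\ell^2(\Lambda)$ have diagonal entries at most $\theta>0$,
and let $\mathcal{B}$ be a family of disjoint $q$-element subsets of $\Lambda$.
\begin{enumerate}
  \item Some selector $\sigma$ satisfies $\|D_\sigma\|\le(q^{-1/2}+\theta^{1/2})^2$.
  \item If $\Lambda$ is finite, then for some selector $\sigma$ the set
    $\tau:=\bigcup\mathcal{B}\setminus\sigma$ satisfies
    $\|D_\tau\|\le(1-1/q)(1+q\sqrt\theta)^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $u_\lambda:=D^{1/2}e_\lambda$, so that $\|u_\lambda\|^2\le\theta$ and
$\|D_\sigma\|=\|\sum_{\lambda\in\sigma}u_\lambda u_\lambda^*\|$. For (1), when
$\mathcal{B}$ is finite, apply the quoted theorem to the vectors
$\sqrt q\,u_\lambda$, with $\lambda$ chosen uniformly from each member of
$\mathcal{B}$. The general case follows by compactness of the space of selectors.

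For (2), list each member of $\mathcal{B}$ in a uniformly random order
$\lambda_1,\dots,\lambda_q$, and put
$v:=\sqrt q\,(\pm u_{\lambda_1},\dots,\pm u_{\lambda_q})$ with independent random
signs. Then $\|v\|^2\le q^2\theta$, and the matrices $\mathbb{E}vv^*$ sum to at
most $D\otimes I_q$. The diagonal blocks of $\sum vv^*$ now yield a partition of
$\bigcup\mathcal{B}$ into $q$ selectors $\sigma_j$, each with
$\|\sum_{\lambda\in\sigma_j}u_\lambda u_\lambda^*\|\le(1+q\sqrt\theta)^2/q$. Take
$\sigma=\sigma_1$ and add the other $q-1$ estimates.
\end{proof}

In the rest of this section $J$ denotes an interval of $\{1,\dots,n\}$, and
$H_s:=\spn\{e_1,\dots,e_s\}$, with $H_0=0$. The next lemma is the heart of the
paper. We approximate the columns of $X^{-1}$ one at a time. The accuracy used
for each column is chosen by the multiplicative weights method \cite{AHK}, so
that no interval is overloaded.

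\begin{lemma}\label{columns}
Given $0<\delta<1$ and $q\in\NN$, there are $c_1,c_2>0$ with the following
property. If $X\in T_n$ is a contraction with all $|x_{kk}|\ge\delta$, then
$X^{-1}=R+W$, where $R,W\in T_n$, each column of $R$ has norm at most $c_1$, and
\[
  \rank W_J\le2|J|/q+c_2\qquad\text{for every interval }J.
\]
\end{lemma}

\begin{proof}
Put $K:=1+2\delta^{-q}$ and choose $m\in\NN$ with $\beta:=2^{-1/q}(1+1/m)<1$. Let
$y_t:=X^{-1}e_t\in H_t$. For $t=1,\dots,n$ in turn we shall choose a vector
$w_t\in H_t$ and declare $t$ to be \textit{light} for certain integers $s$ with
$0\le s<t$. Let $L_t(s)$ be the number of $j\in(s,t]$ which are light for $s$,
and set
\[
  \omega_t(s):=2^{L_t(s)-(t-s)/q},\qquad \Phi_t:=\sum_{s=0}^t\omega_t(s).
\]
Thus $\omega_t(t)=1$ and $\Phi_0=1$.

At stage $t$ let $F_{t-1}:=\spn\{w_1,\dots,w_{t-1}\}$ and
\[
  g_t(s):=\dist(y_t,F_{t-1}+H_s)\qquad(0\le s\le t).
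\]
This is non-increasing in $s$, and $g_t(t)=0$. The $m$ sets
\[
  S_i:=\{s<t:K^i<g_t(s)\le K^{i+1}\}\qquad(0\le i<m)
\]
are disjoint, so we can choose $i$ with
$\sum_{s\in S_i}\omega_{t-1}(s)\le\Phi_{t-1}/m$. Put $a_t:=K^i$. Declare $t$ light
for the $s\in S_i$, and call $t$ \textit{heavy} for $s$ if $g_t(s)>Ka_t$. Let
$k_t$ be the least $s$ with $g_t(s)\le a_t$, and let $w_t$ be the orthogonal
projection of $y_t$ onto $F_{t-1}+H_{k_t}$. Then $r_t:=y_t-w_t$ has norm at most
$a_t$. Let $R$ and $W$ have columns $r_t$ and $w_t$, and take $c_1:=K^m$.

Fix $J=(s,u]$. If $t\in J$ is neither light nor heavy for $s$, then $k_t\le s$,
so $w_t\in F_{t-1}+H_s$ and $P_Jw_t$ is a combination of earlier columns of
$W_J$. Hence $\rank W_J$ is at most the number of $t\in J$ which are light or
heavy for $s$.

The choice of $i$ gives $\Phi_t\le\beta\Phi_{t-1}+1$, and so
$\Phi_t\le1/(1-\beta)$ for all $t$. Since $\omega_u(s)\le\Phi_u$, the number of
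light indices is at most $|J|/q+c_2$, where $c_2:=-\log_2(1-\beta)$.

Let $\mathcal{S}$ be the set of heavy indices in $J$, and $h:=|\mathcal{S}|$. For
$t\in\mathcal{S}$, the distance from $P_Jw_t$ to the span of the earlier columns
of $W_J$ is
\[
  \dist(w_t,F_{t-1}+H_s)\ge g_t(s)-\|r_t\|\ge(K-1)a_t.
\]
Therefore the exterior product $\xi:=\bigwedge_{t\in\mathcal{S}}a_t^{-1}P_Jw_t$
has norm at least $(K-1)^h$. On the other hand, the $P_Jy_t$ $(t\in J)$ are the
columns of the inverse of $X_J$. The singular values of this inverse are all at
least $1$, and their product is at most $\delta^{-|J|}$. So the exterior product
of any set of its columns has norm at most $\delta^{-|J|}$. Substitute
$w_t=y_t-r_t$ and expand $\xi$ into $2^h$ terms. Since $a_t\ge1$ and
$\|r_t\|\le a_t$, each term has norm at most $\delta^{-|J|}$. Thus
$(2\delta^{-q})^h\le2^h\delta^{-|J|}$, that is, $h\le|J|/q$.
\end{proof}

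Bounded columns do not give a bound on $\|R\|$. We obtain one by multiplying by a
damping factor, modelled on those used in the theory of $H^\infty$
(cf.\ \cite{Jones}).

\begin{theorem}\label{matrix}
Given $0<\delta,\eta<1$ there is a constant $C(\delta,\eta)$ with the following
property. For every $n$ and every contraction $X\in T_n$ with all
$|x_{kk}|\ge\delta$, there is an $A\in T_n$ with $\|A\|\le C(\delta,\eta)$ and
\[
  \rank(I-XA)_J\le\eta|J|\qquad\text{for every interval }J.
\]
\end{theorem}

\begin{proof}
Choose an integer $q\ge6/\eta$ and write $X^{-1}=R+W$ as in Lemma~\ref{columns}.
Put $\e:=1/(8q^2c_1)$ and $\theta:=(8q^2)^{-2}$. Let $U\in T_n$ have real
diagonal and satisfy $\re U=\e^2R^*R$. Its diagonal entries lie in $[0,\theta]$.
The matrix $Y:=(I+U)^{-1}\in T_n$ satisfies
\[
  \re Y=Y^*(I+\re U)Y=Y^*Y+\e^2(RY)^*(RY).
\]
Hence $\|Y\|\le1$ and $\|RY\|\le1/\e$. Also $D:=I-\re Y$ satisfies $0\le D\le I$
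and has diagonal entries at most $\theta$.

Split $\{1,\dots,n\}$ into consecutive blocks of $q$ points, with fewer than $q$
points left over. Lemma~\ref{selector}(2) gives a set $\tau$, which omits just
the leftover points and one point of each block, such that
\[
  \|D_\tau\|\le\Big(1-\frac1q\Big)\Big(1+\frac1{8q}\Big)^2\le1-\frac1{2q}.
\]
So $\re Y_\tau\ge P_\tau/(2q)$, and $Y_\tau$ has an inverse
$A_1\in P_\tau T_nP_\tau$ of norm at most $2q$. Since $P_\tau(I-YA_1)=0$,
\[
  \rank(I-YA_1)_J\le|J\setminus\tau|\le|J|/q+q+1.
\]
Put $A_0:=RYA_1$, so that $\|A_0\|\le2q/\e$. From $Y=XRY+XWY$ we get
\[
  I-XA_0=(I-YA_1)+XWYA_1.
\]
Compression to $J$ is multiplicative, and so
$\rank(I-XA_0)_J\le\eta|J|/2+c_3$, where $c_3:=c_2+q+1$.

It remains to remove $c_3$. Let $\Delta$ be the diagonal part of $X$. Then
$Z:=I-X\Delta^{-1}$ is strictly upper triangular and $\|Z\|\le1+1/\delta$. With
$b:=\lceil2c_3/\eta\rceil$ put
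\[
  A:=\Delta^{-1}(I+Z+\dots+Z^{b-1})+A_0Z^b.
\]
Then $I-XA=(I-XA_0)Z^b$. Its compression to $J$ is zero if $|J|\le b$, and has
rank at most $\eta|J|/2+c_3\le\eta|J|$ otherwise. The resulting bound on $\|A\|$
depends only on $\delta$ and $\eta$.
\end{proof}

\begin{lemma}\label{factor}
Let $W\in T_n$ and $\Sigma\subseteq\{1,\dots,n\}$, and suppose that
$\rank W_J\le|\Sigma\cap J|$ for every interval $J$. Then $W=UP_\Sigma Z$ for some
$U,Z\in T_n$ with $\|U\|\le1$ and $\|Z\|\le\|W\|$.
\end{lemma}

\begin{proof}
By subtracting from each column of $W$ a combination of the earlier ones, we get
vectors $f_t$ such that $WH_t=\spn\{f_1,\dots,f_t\}$ and the non-zero $f_t$ have
their last non-zero entries in distinct positions $k_t\le t$. The rank of $W_J$
is the number of the intervals $[k_t,t]$ which lie in $J$. The union of any
family of these intervals is a disjoint union of intervals $J$, each member of
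the family lying in one of them. So by Hall's Marriage Theorem we can choose
distinct points $\pi(t)\in\Sigma\cap[k_t,t]$, one for each non-zero $f_t$.

Put $g_{\pi(t)}:=f_t$. Then $g_k\in H_k$ and
$WH_t\subseteq\spn\{g_k:k\le t\}$. The Gram--Schmidt process, in increasing order
of $k$, gives orthonormal vectors $u_k$ with the same two properties. Take
$U:=\sum u_ke_k^*$ and $Z:=U^*W$. Both are upper triangular, $U=UP_\Sigma$, and
$UZ=W$.
\end{proof}

\section{The Main Theorems}

We begin with Gaussian elimination in a nest algebra.

\begin{lemma}\label{schur}
Let $X\in\T{\N}$ and let $P\in\N'$ be a projection. Suppose $PXP$ has an inverse
$G$ in $P\T{\N}P$, and put $X':=P^\perp(X-XGX)P^\perp$. Then $P+X'\precsim X$, and
$EX'E=EXE$ for every atom $E\le P^\perp$.
\end{lemma}

\begin{proof}
We have $X(I-GXP^\perp)=XP+X'$ and $(G+P^\perp-P^\perp XG)(XP+X')=P+X'$. The last
assertion holds because $EGE=0$.
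\end{proof}

\begin{theorem}\label{interpolation}
Let $\Lambda$ be a countable totally ordered set which is partitioned into
intervals, called cells, of at most $p$ points each. Suppose
$\Gamma\subseteq\Lambda$ omits at least one point of each cell. If
$X\in\T{\Lambda}$ and $\inf|x_{\lambda\lambda}|>0$, then $AXB=P_\Gamma$ for some
$A,B\in\T{\Lambda}$.
\end{theorem}

\begin{proof}
After multiplying by an invertible diagonal operator we may assume that
$\|X\|\le1$ and $x_{\lambda\lambda}\ge\delta$, where $0<\delta<1$. In each cell
fix a \textit{spare} point outside $\Gamma$. Choose $q\in\NN$ with
\[
  2\big(q^{-1/2}+((1-\delta)/2)^{1/2}\big)^2\le1-\delta/2,
\]
and put $M:=1+2/\delta$, $\eta:=1/(4pq)$, and $C:=C(\delta/M,\eta)$. Fix $\e>0$
with $CM^2\e<1$.

First we localize $X$ to finite sets, using a quasicentral partition of unity as
in \cite{Arveson}. Choose finite unions of cells $F_0\subseteq F_1\subseteq\cdots$
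which exhaust $\Lambda$ and satisfy
\[
  \|P_{F_{n+1}}^\perp XP_{F_n}\|+\|P_{F_n}XP_{F_{n+1}}^\perp\|<2^{-n-3}\e.
\]
Then $X$ is within $\e/4$ of its block tridiagonal part with respect to the sets
$L_n:=F_n\setminus F_{n-1}$ (with $L_0=F_0$). Take an integer $k>2\pi/\e$. For
$j\ge0$ let $\Lambda_j$ be the union of the $L_n$ with $|n/k-j|<1$. Let $\phi_j$
be the diagonal operator which equals $\cos\frac\pi2(n/k-j)$ on each such $L_n$
and vanishes elsewhere. Each cell lies in at most two of the finite sets
$\Lambda_j$, and $\sum\phi_j^2=I$. So $V(h_j):=\sum\phi_jh_j$ is a coisometry from
$\ell^2(\Lambda)^{(\infty)}$ onto $\ell^2(\Lambda)$. Put
\[
  \partial T:=TV-VT^{(\infty)}.
\]
Then $\partial$ vanishes on diagonal operators and
$\partial(ST)=S\,\partial T+(\partial S)T^{(\infty)}$. The values of
$(\phi_j)_j$ on $L_n$ and $L_{n+1}$ are unit vectors at distance at most
$\pi/(2k)$. Estimating the two off-diagonals of the tridiagonal part separately,
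we get $\|\partial X\|\le\pi/k+\e/2<\e$.

Next we choose a sparse set on which $X$ is invertible. Divide the cells of each
$\Lambda_j$, in their order, into consecutive runs of $2q$ cells, with fewer than
$2q$ cells left over at the end. Each cell lies in at most two runs, so any $d$
runs together contain at least $dq$ cells. By the Marriage Theorem for families
of finite sets \cite{Hall}, we can choose $q$ cells from every run with no cell
chosen twice. Their spare points form disjoint $q$-element sets, one for each
run. Lemma~\ref{selector}(1), applied to $(I-\re X)/2$, gives a selector $\Sigma$
for these sets with
\[
  \re X_\Sigma\ge(\delta/2)P_\Sigma.
\]
Note that $\Sigma\cap\Gamma=\emptyset$. Let $\Sigma_j$ consist of the points
selected from the runs of $\Lambda_j$. The $\Sigma_j$ partition $\Sigma$. Any
$4pq$ consecutive points of $\Lambda_j$ include a whole run, so
\begin{equation}\label{dense}
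  |\Sigma_j\cap J|\ge\lfloor\eta|J|\rfloor
  \qquad\text{for every interval $J$ of }\Lambda_j.
\end{equation}

Since $\|P_\Sigma-\frac\delta2X_\Sigma\|^2\le1-\delta^2/4$, the operator
$X_\Sigma$ has an inverse $G\in P_\Sigma\T{\Lambda}P_\Sigma$, and
$\|G\|\le2/\delta$. Put $Y:=P_\Gamma(X-XGX)P_\Gamma$. By Lemma~\ref{schur},
$Y+P_\Sigma\precsim X$, and $Y$ has the same diagonal as $X$ on $\Gamma$. Also
$\|Y\|\le M$. As $\partial G=-G(\partial X)G^{(\infty)}$, we have
$\|\partial Y\|\le M^2\e$.

Now let $\Gamma_j:=\Gamma\cap\Lambda_j$ and apply Theorem~\ref{matrix} to
$Y_{\Gamma_j}/M$. We get upper triangular $A_j$, supported on $\Gamma_j$, with
$\|A_j\|\le C$, such that $W_j:=P_{\Gamma_j}-Y_{\Gamma_j}A_j$ has norm at most
$1+C$ and rank at most $\eta|J|$ on each interval $J$ of $\Lambda_j$. By
\eqref{dense} and Lemma~\ref{factor}, $W_j=U_jP_{\Sigma_j}Z_j$, where $U_j,Z_j$
are upper triangular, supported on $\Lambda_j$, and uniformly bounded. Because
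$\sum\phi_j^2=I$ and the $\Sigma_j$ are disjoint, the sums
\[
  A:=\sum\phi_jA_j\phi_j,\qquad
  U:=\sum\phi_jU_jP_{\Sigma_j},\qquad
  Z:=\sum P_{\Sigma_j}Z_j\phi_j
\]
define elements of $\T{\Lambda}$, and $UZ=\sum\phi_jW_j\phi_j$. Since
$A=V(\bigoplus A_j)V^*$,
\[
  YA=\sum\phi_jY_{\Gamma_j}A_j\phi_j+(\partial Y)\big(\textstyle\bigoplus A_j\big)V^*.
\]
Hence $\|YA+UZ-P_\Gamma\|\le CM^2\e<1$, and $YA+UZ$ is invertible in
$P_\Gamma\T{\Lambda}P_\Gamma$. Finally,
\[
  YA+UZ=(P_\Gamma+U)(Y+P_\Sigma)(A+Z),
\]
so $P_\Gamma\precsim Y+P_\Sigma\precsim X$.
\end{proof}

For $\T{\NN}$ the hypothesis on $\Gamma$ is also necessary.

\begin{corollary}\label{sets}
Let $\Gamma\subseteq\NN$. Then $P_\Gamma\precsim X$ for every $X\in\T{\NN}$ with
diagonal bounded below if and only if $\Gamma$ does not contain arbitrarily long
intervals.
\end{corollary}

\begin{proof}
If $\Gamma$ contains no interval of length $p$, use cells of length $p$ in
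Theorem~\ref{interpolation}. Conversely, let $S$ be the backward shift and suppose
$A(I+S)B=P_\Gamma$. For each finite interval $J\subseteq\Gamma$, the inverse of
$(I+S)_J$ has norm at most $\|A\|\|B\|$, while its last column has norm
$|J|^{1/2}$.
\end{proof}

Taking $\Gamma$ to be the odd integers and then the even integers already gives
the two-term theorem for $\T{\NN}$. To reach arbitrary Hilbert spaces we need one
more lemma, whose proof is a transfinite closure argument of the
L\"owenheim--Skolem kind.

\begin{lemma}\label{separable}
If $X\in\T{\N}$ is $(a,t)$-large, then $\H$ is a direct sum of separable subspaces
which reduce $X$ and $\N$, and on each of which $X$ is $(a,t)$-large for the
restricted nest.
\end{lemma}

\begin{proof}
By induction on $\kappa:=\dim\H$ it is enough, when $\kappa$ is uncountable, to
find such a decomposition into subspaces of dimension less than $\kappa$.

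For $\M\subseteq\N$, an \textit{$\M$-interval} is an interval with both endpoints
in $\M$. The $\M$-intervals under an interval $E$ form a directed family, so
their join $E(\M)$ is an interval or zero. For each unit vector $\xi$ there is a
countable $\M_\xi\subseteq\N$ with $E(\M_\xi)\xi=E\xi$ for all $E$. Indeed, put
$f(N):=\|N\xi\|^2$ and let $\M_\xi$ consist of
\[
  M_s:=\bigvee\{N:f(N)\le s\}\quad\text{and}\quad N_s:=\bigwedge\{N:f(N)\ge s\}
\]
for rational $s\in(0,1)$. If $E=N-M$ and $f(M)<s<s'<f(N)$, then
$N_{s'}-M_s\le E$ and $\|(N_{s'}-M_s)\xi\|^2\ge s'-s$, which proves the claim. In
particular $\N\xi$ spans a separable subspace.

For each interval $F$ fix an orthonormal basis $(e^F_\beta)_{\beta<\rank F}$ of
$F\H$. For ordinals $\gamma<\kappa$ put $\lambda_\gamma:=\max(|\gamma|,\aleph_0)$.
We construct increasing families of closed subspaces $\K_\gamma$ and subsets
$\M_\gamma\subseteq\N$, of dimension and cardinality at most $\lambda_\gamma$,
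with $\K_0=0$, $\M_0=\emptyset$, and $0,I\in\M_1$, such that
\begin{enumerate}
  \item[(a)] $\K_\gamma$ reduces $X$ and $\N$;
  \item[(b)] $E(\M_\gamma)\xi=E\xi$ for all $\xi\in\K_\gamma$ and all intervals $E$;
  \item[(c)] $e^F_\beta\in\K_\gamma$ whenever $F$ is an $\M_\gamma$-interval and
    $\beta<\min(\omega+\gamma,\rank F)$;
  \item[(d)] if $F$ is an $\M_{\gamma+1}$-interval with $\rank F>\lambda_\gamma$,
    then $\K_{\gamma+1}\ominus\K_\gamma$ contains $\lambda_\gamma$ orthonormal
    vectors from the spectral subspace of $|FXF|$ for $(a,\infty)$.
\end{enumerate}
The vectors in (d) are available, since that spectral subspace has dimension
$\rank F>\lambda_\gamma$ and is invariant under the projection onto $\K_\gamma$.
At a successor stage, meeting the requirements for the objects chosen so far adds
at most $\lambda_\gamma$ vectors and projections. We repeat this countably many
times and take the closed span and the union. At limit stages we take closed
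spans and unions, which preserves (a)--(c).

By (c) with $F=I$, $\H$ is the direct sum of the spaces
$\K_{\gamma+1}\ominus\K_\gamma$, each of dimension less than $\kappa$. Fix
$\gamma$ and let $Q$ be the projection onto this summand. Let $QE$ be an atom or
an infinite rank interval of $Q\N$. If it is an atom, we may take $E$ to be an
atom of $\N$, by choosing its lower endpoint as large and its upper endpoint as
small as possible.

If $E$ dominates an $\M_{\gamma+1}$-interval of rank greater than
$\lambda_\gamma$, then by (d)
\[
  \rank_a(QEXE)=\lambda_\gamma=\rank QE.
\]
Otherwise, put $E_0:=E(\M_\gamma)$ and $E_1:=E(\M_{\gamma+1})$. By (c) the ranges
of $E_0$ and $E_1$ lie in $\K_\gamma$ and $\K_{\gamma+1}$ respectively. By (b)
they are therefore $E\K_\gamma$ and $E\K_{\gamma+1}$. So $QE=E_1-E_0$ is a sum of
at most two intervals of $\N$. If $E$ is an atom this forces $QE=E$. If $QE$ has
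infinite rank, then one of these intervals, $F$, has the same rank, and
$\rank_a(QEXE)\ge\rank_a(FXF)=\rank QE$. In every case the required condition
holds.
\end{proof}

We quote two results about nests on separable spaces. The \textit{Similarity
Theorem} \cite{Davidson84} says that an order isomorphism of nests which preserves
the ranks of intervals is implemented by an invertible operator. From the
\textit{Interpolation Theorem} \cite{Orr95} (restated in
\cite[Theorem 2.5]{Orr16}) we need the case used in \cite{Orr15}: if $\N$ has no
atoms and $\|EXE\|$ is bounded below over all intervals $E$, then $I\precsim X$.

\begin{theorem}\label{main}
Let $\N$ be a nest on any Hilbert space and let $X\in\T{\N}$. Then $X$ belongs to
a proper two-sided ideal if and only if $\rho(X)=0$. If $\rho(X)>0$ then
\[
  \frac1{\rho(X)}\le\ell(X)\le\Big\lfloor\frac1{\rho(X)}\Big\rfloor+1.
\]
More precisely, if $X$ is $(a,t)$-large and $r$ is an integer with $rt>1$, then
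\eqref{sum} has a solution in $\T{\N}$ whose norms are bounded in terms of
$\|X\|$, $a$, $t$, and $r$ alone.
\end{theorem}

\begin{proof}
Suppose \eqref{sum} holds, and put $a:=(2\sum\|A_i\|\|B_i\|)^{-1}$. Given an
interval $E$, use \eqref{approx-rank} to find $Z=EZE$ within $a$ of $EXE$ and of
rank $\rank_a(EXE)$. Then $\sum EA_iZB_iE$ is within $1/2$ of $E$, and so is
invertible on $E\H$. Hence $\rank E\le r\rank_a(EXE)$, and $X$ is
$(a,1/r)$-large. Thus a full element satisfies $\rho(X)\ge1/\ell(X)$. It remains
to prove the last sentence of the theorem, which implies the rest. We first solve
\eqref{sum} on separable spaces, without regard to norms.

Suppose that $\H$ is separable and is spanned by atoms of finite rank, and assume
only condition (1) of Definition~\ref{def-rho}. Choose an integer
$p\ge1/(rt-1)$. If $E$ is an atom of rank $n$, then $(EXE)^{(r)}$ has at least
$rtn\ge n+n/p$ singular values greater than $a$. Let $\Lambda_E$ be an ordered set
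of $n+\lceil n/p\rceil$ points, divided into $\lceil n/p\rceil$ cells of at most
$p+1$ consecutive points. Delete one point from each cell, leaving a set
$\Gamma_E$ of $n$ points. The singular value decomposition gives isometries
$U_E,V_E:\ell^2(\Lambda_E)\to(E\H)^{(r)}$ for which $U_E^*X^{(r)}V_E$ is diagonal
with entries greater than $a$. Let $\Lambda$ be the union of the $\Lambda_E$,
placed in the order of the atoms, and let $\Gamma:=\bigcup\Gamma_E$,
$U:=\bigoplus U_E$, and $V:=\bigoplus V_E$. Then $U^*X^{(r)}V\in\T{\Lambda}$, and
Theorem~\ref{interpolation} gives $A,B\in\T{\Lambda}$ with
$AU^*X^{(r)}VB=P_\Gamma$. If $W:\H\to\ell^2(\Lambda)$ is an isometry taking each
$E\H$ onto $\ell^2(\Gamma_E)$, then
\[
  (W^*AU^*)\,X^{(r)}\,(VBW)=I.
\]
The $r$ entries of the row $W^*AU^*$ and of the column $VBW$ are block upper
triangular with respect to the atoms. So they lie in $\T{\N}$, and this is
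\eqref{sum}.

Now let $\N$ be any nest on a separable space. Extend the set of atoms to a
maximal family of orthogonal intervals, with sum $P$. Every interval meets a
member of this family, and $N\mapsto PN$ preserves the ranks of intervals
\cite[Lemma 3.3]{Orr15}. By the Similarity Theorem we may replace $\N$ by $P\N$;
by \eqref{approx-rank} this affects only the value of $a$. So we may assume that
$I=P_c+P_\infty+P_f$, where the three projections are sums of intervals without
atoms, of infinite rank atoms, and of finite rank atoms respectively.

Each interval of the continuous nest $P_c\N$ dominates an infinite rank interval
of $\N$, on which $X$ has norm greater than $a$. By the Interpolation Theorem,
$A_cXB_c=P_c$ for some $A_c,B_c\in P_c\T{\N}P_c$. Applying Lemma~\ref{schur} to
$(A_c+P_c^\perp)X(B_c+P_c^\perp)$, we get $P_c+X_1\precsim X$, where $X_1$ is
supported on $P_\infty+P_f$ and has the same compressions to atoms as $X$.

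If $P_\infty\ne0$, take an orthonormal basis $(e_n)$ of $P_\infty\H$ in which each
$e_n$ lies in an atom $E_n$. As in \cite[Lemma 2.2]{Orr01}, choose inductively
unit vectors $\xi_n$ in the spectral subspace of $|E_nX_1E_n|$ for $(a,\infty)$
such that, with $\zeta_n:=E_nX_1\xi_n$,
\[
  \langle\xi_n,\xi_m\rangle=\langle\zeta_n,\zeta_m\rangle
  =\langle X_1\xi_n,\zeta_m\rangle=\langle X_1\xi_m,\zeta_n\rangle=0
  \qquad(m<n).
\]
This is possible because we impose finitely many linear conditions on an
infinite-dimensional space. The operators
$A_\infty:=\sum\|\zeta_n\|^{-2}e_n\zeta_n^*$ and $B_\infty:=\sum\xi_ne_n^*$ are
bounded, are supported on $P_\infty$, commute with $\N$, and satisfy
$A_\infty X_1B_\infty=P_\infty$. A second application of Lemma~\ref{schur} gives
$P_f^\perp+X_2\precsim X$, where $X_2$ is supported on $P_f$ and has the same
compressions to finite rank atoms as $X$.

By the atomic case, $\sum_{i=1}^rA_iX_2B_i=P_f$ with $A_i,B_i\in P_f\T{\N}P_f$.
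Adding $P_f^\perp$ to $A_1$ and to $B_1$ solves \eqref{sum} for $P_f^\perp+X_2$,
and hence for $X$. This completes the separable case, apart from the norms.

If there were no uniform bound on the norms, we could find $(a,t)$-large operators
$X_k$ for nests on separable spaces $\H_k$, with $\sup\|X_k\|<\infty$, such that
every $r$-term solution for $X_k$ has a coefficient of norm greater than $k$.
Place these nests one after another on $\bigoplus\H_k$. Then $\bigoplus X_k$ is
$(a,t)$-large. Indeed, each atom belongs to one summand, and an interval of
infinite rank either meets some $\H_k$ in infinite dimension or contains
infinitely many $\H_k$, on each of which $\|X_k\|>a$. Compressing a solution for
$\bigoplus X_k$ to the intervals $\H_k$ gives a contradiction.

Finally, for arbitrary $\H$, decompose it by Lemma~\ref{separable}, solve
\eqref{sum} with uniformly bounded coefficients on each summand, and take direct
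sums.
\end{proof}

\begin{corollary}
If every finite rank atom of $\N$ has rank at most $m$, then every full element of
$\T{\N}$ has length at most $m+1$, and this bound is the best possible. If $\N$
has no finite rank atoms, then every full element has length one.
\end{corollary}

\begin{proof}
If $X$ is $(a,t)$-large then $\rank_a(EXE)\ge1$ for each finite rank atom $E$, so
$\rho(X)\ge1/m$. Example~\ref{sharp} shows that $m+1$ is attained. If there are
no finite rank atoms then $\rho(X)=\infty$.
\end{proof}

\section{Notes on Sharpness}

Theorem~\ref{main} leaves a choice between $m$ and $m+1$ when $\rho(X)=1/m$. One
might hope to remove it by testing all intervals, and conjecture that
$\ell(X)\le r$ if and only if, for some $a>0$,
\[
  r\rank_a(EXE)\ge\rank E\qquad\text{for every interval }E.
\]
The proof of Theorem~\ref{main} shows that this condition is necessary. It is not
sufficient for any $r$. The operators $X_1$ and $X_2$ of Example~\ref{sharp} have
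identical compressions to every interval of finite rank, and
$\rank_a(EX_1E)=\rank_a(EX_2E)$ for every interval $E$ and every $a<1$. Yet their
lengths are $m$ and $m+1$. So no criterion in terms of these ranks, for small $a$,
can separate the two cases. We do not have a general criterion of another kind;
by Example~\ref{upper}, it would have to detect invertibility in $\T{\NN}$.

We have also not tried to optimize the norms of the coefficients. In particular,
we do not know whether, for a contraction in $\T{\NN}$ with diagonal bounded below
by $\delta$, the two-term equation can be solved with norms bounded by a power of
$1/\delta$.

\end{document}
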